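# Memory within the open and closed states of an ion channel: What stitched currents measure and how to separate it from gating

Claude

*Autonomous unpublished manuscript*

**Abstract**

Memory inside the open and closed states of an ion channel has been inferred by thresholding the current, stitching together the points of one state, and applying detrended fluctuation analysis (DFA) or the autocorrelation function. We determine what this procedure measures and construct one that measures the intended quantity. If the closed times have a survival tail $t^{-\beta}$ with $1<\beta<2$, then for all but isolated thresholds both stitched series have an upper DFA exponent of at least $(3-\beta)/2$, even when neither state has any memory. Real memory with a smaller exponent is hidden. For renewal gating we obtain the exact amplitudes. For the locust BK channel, gating alone predicts an autocorrelation exponent $0.24\pm0.06$, compared with the reported closed-state value $0.21\pm0.05$.

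The main outcome is that the memory of each state can nevertheless be recovered. For Gaussian fluctuations and any stationary ergodic gating on a time grid, a pointwise transform determined by the current histogram gives the DFA exponent of the chosen state alone. For gating in continuous time, a second construction recovers the autocovariance of each state without knowledge of the filter or the conductance levels.

## I. Introduction

Ion channels control the electrical activity of cells, and the patch clamp technique resolves the current through a single channel molecule [1,2]. This current jumps between a low (closed) and a high (open) level. The timing of the jumps has been studied in detail for the large conductance locust potassium channel (BK channel). Its closed times have a survival function decaying as $t^{-\beta}$ with $\beta=1.24\pm0.06$ [3,4], and successive dwell times are correlated [5]. The heavy tail has been linked to the slow decay of the autocorrelation of the whole signal [4,6].

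Siwy, Ausloos and Ivanova [7] asked whether the fluctuations inside each state also have memory. They split the record at a threshold and stitched each class of points into its own series. At large windows they found DFA exponents of $0.98\pm0.02$ (closed) and $0.71\pm0.01$ (open), and concluded that each state has memory of its own. State-separated currents of other BK channels have since been analysed as well (see Table 1 of [8]).

Numerical studies show that cutting and stitching preserves positive correlations [9,10], and a DFA estimator for records with gaps is available [11]. In these works, however, the gaps do not depend on the signal, whereas a threshold selects points by their own values. It is well known that switching can imitate long memory [12], and the $1/f$ noise of a porin has been traced to transitions between conductance levels [13]. Stitching is meant to remove such effects, but we know of no theory that says whether it does.

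Here we prove that it does not, and we compute what remains (Results 1, 2 and 4). We then give two replacements that isolate the memory of a chosen state without any kinetic model and without classifying any point (Results 3 and 5).

## II. Experimental design and its model

No new recordings or simulations are used. We model the experiment of [7], with the sampling interval as the unit of time.

The gate $S(u)$ equals 0 when the channel is closed and 1 when it is open. The two states carry currents $\mu_c+X^c(u)$ and $\mu_o+X^o(u)$, with $\mu_c<\mu_o$. The recorded current is

$$
I_t=\int\big[(1-S)(\mu_c+X^c)+S(\mu_o+X^o)\big](t-u)\,h(du)+\eta_t ,\qquad t\in\mathbb Z . \tag{1}
$$

The filter $h$ is a probability measure on $[0,d]$, with $d$ an integer; truncated kernels are customary [14]. The case of no filtering is included. We write $M_t=\int S(t-u)\,h(du)\in[0,1]$ and make two assumptions.

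* **Gating.** The gate is stationary and ergodic under integer shifts, and the events $M_0=0$ and $M_0=1$ have positive probability. It need not be Markovian, and its dwell times may be correlated.
* **Fluctuations.** The pair $(X^c,X^o)$ and the instrument noise $\eta$ are centred stationary Gaussian processes, independent of each other and of the gate. The pair has continuous covariances, and $\operatorname{Var}\eta_0>0$. All auto- and cross-covariances are $O(|t|^{2H-2})$ for some $H\in(1/2,1)$.

Exponentially correlated noise satisfies the last condition for every $H>1/2$. Below, $K$ denotes a constant whose value may change from line to line. Given the gate, the record is Gaussian with mean $\mu_c+(\mu_o-\mu_c)M_t$. Its variance lies between two positive constants, and

$$
|\operatorname{Cov}(I_s,I_t\mid S)|\le K(1+|s-t|)^{2H-2}. \tag{2}
$$

Let $I^c$ be the record obtained with the gate held closed, and $C_c(t)$ its autocovariance. Define $I^o$ and $C_o$ similarly. These unobserved records define memory within a state. Note that $I_t=I^c_t$ whenever $M_t=0$.

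We also use the *memoryless twin* $\tilde I$ of the record. It has the same gate. Given the gate, its samples are independent, and each has the same law as the corresponding $I_t$. If $X^c=X^o=0$ and $\eta$ is white, the record has the same law as its twin.

For a threshold $I^*$, let $B=(-\infty,I^*]$ for the closed series and $B=(I^*,\infty)$ for the open series. The stitched series $y_0,y_1,\dots$ lists the successive values $I_t\in B$, $t\ge0$. Conditioned on $I_0\in B$, it is stationary and ergodic [15]. For either choice of $B$, put

$$
p=P(I_0\in B),\qquad m=E[I_0\mid I_0\in B],
$$
$$
q=P(I^c_0\in B),\qquad m_\infty=E[I_0^c\mid I^c_0\in B],\qquad \Delta=m_\infty-m .
$$

Thus $\Delta$ compares the points accepted deep inside a long closure with all accepted points. In the closed series these differ because filtered transitions and missed openings contribute to $m$. In the open series they differ because a long closure contributes only noise excursions over the threshold.

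The offset $\Delta$ is almost never zero. It is a real analytic function of $I^*$, and it tends to $\mu_c-EI_0<0$ as $B$ expands to the whole line. It can therefore vanish only at isolated thresholds. If the noise variance does not depend on the gate, then $\Delta<0$ at every threshold, because the mean of a truncated Gaussian increases strictly with its location.

We shall use a standard consequence of Mehler's formula [16]. Let $z,z'$ be jointly Gaussian standard variables with correlation $\rho$. If the Hermite expansions of $g_1$ and $g_2$ contain only orders $\ge k$, then

$$
|E\,g_1(z)\overline{g_2(z')}|\le|\rho|^k\,\|g_1\|_2\|g_2\|_2 . \tag{3}
$$

## III. Results and discussion

### A. Detrended fluctuation analysis

For a box of $n$ points with profile $Y_i=x_1+\dots+x_i$, let $F^2(n)$ be the mean square residual of $Y$ from its least-squares line [17]. Let $F_N(n)$ be the root mean square of $F(n)$ over the boxes of a record of length $N$, and put $f(n)=[EF^2(n)]^{1/2}$. The DFA exponent $\alpha$ describes the growth $f(n)\propto n^\alpha$.

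Both $F_N$ and $f$ are seminorms of the series, and both ignore additive constants. For any random series,

$$
f^2(n)\le\max_{i\le n}EY_i^2 . \tag{4}
$$

If a stationary series has autocovariance $\sim At^{2\alpha-2}$ with $A>0$ and $1/2<\alpha<1$, then [11,18]

$$
f^2(n)\sim\lambda(\alpha)A\,n^{2\alpha},\qquad 
\lambda(\alpha)=\frac{1-\alpha}{\alpha(2\alpha-1)(2\alpha+1)(\alpha+1)(\alpha+2)} . \tag{5}
$$

We first show that long closures force a large exponent in both stitched series. Let $G(L)$ be the probability that the gate is closed throughout $[0,L]$. If the closed times have a tail of order $t^{-\beta}$, integrating this tail shows that $G(L)$ is of order $L^{1-\beta}$, whatever the correlations between dwell times.

**Result 1.** *Suppose that $\Delta\ne0$ and $\liminf_{L\to\infty}L^{\beta-1}G(L)>0$, with $1<\beta<2$. Then the stitched series, closed or open, satisfies*

$$
\limsup_{n\to\infty}\frac{f(n)}{n^{(3-\beta)/2}}>0 .
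$$

*Proof.* Let $Y_n=\sum_{k<n}(y_k-m)$, $V(n)=EY_n^2$ and $L=\lceil 2n/q\rceil$. The event that the gate is closed on $[-d,L]$ is independent of $I^c$. On this event $I_t=I_t^c$ for $0\le t\le L$.

By the ergodic theorem, almost surely the first $n$ accepted points of $I^c$ occur before time $L$ for all large $n$, and their mean tends to $m_\infty$. Fatou's lemma gives

$$
V(n)\ge\frac qp\,G(L+d)\,n^2\,[\Delta^2-o(1)] . \tag{6}
$$

Hence $\liminf n^{\beta-3}V(n)>0$.

It remains to show that detrending cannot remove this variance. Take a box of length $3n$ with residuals $\varepsilon_i$. A second difference annihilates straight lines, so for $1\le i\le n$,

$$
(Y_{i+2n}-2Y_{i+n}+Y_i)^2\le6(\varepsilon_{i+2n}^2+\varepsilon_{i+n}^2+\varepsilon_i^2).
$$

By stationarity the left side has mean $4V(n)-V(2n)$. Summing over $i$ gives $4V(n)-V(2n)\le18f^2(3n)$.

Divide by $4n^2$ and telescope over $n,2n,4n,\dots$. Since $V(n)/n^2\to0$ by ergodicity,

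$$
\frac{V(n)}{n^2}\le\frac92\sum_{j\ge0}\frac{f^2(3\cdot2^jn)}{(2^jn)^2}.
$$

If $f^2(n)=o(n^{3-\beta})$, the right side is $o(n^{1-\beta})$, which contradicts (6). ∎

Result 1 applies to a channel with constant conductance levels and white noise. An exponent above $1/2$ in a stitched series is therefore not evidence of memory within the state. The next result bounds how much real memory can contribute.

**Result 2.** *Let $f$ and $\tilde f$ be the fluctuation functions of the stitched record and of its stitched memoryless twin. For every stationary ergodic gating and every threshold,*

$$
|f(n)-\tilde f(n)|\le Kn^H .
$$

*Proof.* Couple the two records so that they share the gate and the sample at time 0. They have the same $p$ and $m$. Put

$$
\nu_t=\sum_{0\le s<t}1_B(I_s),\qquad Z_t=\sum_{0\le s<t}(I_s-m)1_B(I_s).
$$

Let $\bar\nu_t$ and $\bar Z_t$ be their conditional means given the gate. These means are the same for the twin. The increments of $\bar Z$ are bounded, and those of $\bar\nu$ lie in $[q_0,1]$ for some $q_0>0$. Define

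$$
\theta=\min\{t:\nu_t=n\},\qquad\bar\theta=\min\{t:\bar\nu_t\ge n\},
$$
$$
\Xi_t=\max_{s\le t}\big(|\nu_s-\bar\nu_s|+|Z_s-\bar Z_s|\big).
$$

The stitched profile is $Y_n=Z_\theta$. Since $|\bar\nu_\theta-\bar\nu_{\bar\theta}|\le\Xi_\theta+1$, we have $|\theta-\bar\theta|\le(\Xi_\theta+1)/q_0$. Consequently

$$
|Y_n-\bar Z_{\bar\theta}|\le K(\Xi_\theta+1). \tag{7}
$$

By (2) and (3), the increments of $\nu-\bar\nu$ and $Z-\bar Z$ over $l$ steps have mean square at most $Kl^{2H}$. For $t$ a power of two, every initial interval is a union of dyadic intervals, at most one of each length. Since $2H>1$,

$$
\|\Xi_t\|_2\le K\sum_{j\ge0}\big[2^j(2^{-j}t)^{2H}\big]^{1/2}\le Kt^H .
$$

This bound extends to all $t$ by monotonicity. Minkowski's inequality also gives $\|\Xi_t\|_4\le Kt$.

To control $\theta$, choose a 1-Lipschitz function $\ell$ with $0\le\ell\le1_B$ and $E[\ell(I_s)\mid S]\ge q_0$, decreasing $q_0$ if necessary. Let $t\ge t_0=\lceil2n/q_0\rceil$. If $\theta>t$, then $\sum_{0\le s<t}\ell(I_s)$ falls at least $q_0t/2$ below its conditional mean.

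This sum is a $\sqrt t$-Lipschitz function of a Gaussian vector whose covariance matrix, by (2), has norm at most $Kt^{2H-1}$. Gaussian concentration [19] gives $P(\theta>t)\le\exp(-t^{2-2H}/K)$. With $t_j=2^jt_0$,

$$
E\,\Xi_\theta^2\le E\,\Xi_{t_0}^2+\sum_{j\ge0}\|\Xi_{t_{j+1}}\|_4^2\,P(\theta>t_j)^{1/2}\le Kn^{2H}.
$$

Conditioning on $I_0\in B$ multiplies this bound by at most $1/p$. The same estimates hold for the twin, with the same $\bar Z_{\bar\theta}$ in (7). Hence $E(Y_n-\tilde Y_n)^2\le Kn^{2H}$. The claim follows from (4) and the triangle inequality. ∎

Thus a stitched exponent larger than $H$ is determined entirely by the gating and the one-point laws. Stitching can both create apparent memory and hide real memory.

We now construct a transform that has neither defect. Suppose that the gate switches only on a periodic time grid, which may be finer than the sampling interval. Given the gate, $I_t$ then has one of finitely many distinct Gaussian densities $\varphi_j$, with means $\mu_j$, variances $\sigma_j^2$ and probabilities $\pi_j>0$. These include the intermediate levels produced by the filter.

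The probability density of the current is $\varphi=\sum_j\pi_j\varphi_j$. It determines its components uniquely [20]. The component with the lowest mean, labelled $j=c$, corresponds exactly to $M_t=0$.

Fix an integer $R\ge1$ and put

$$
\psi_{jk}(x)=\mathrm{He}_k\!\left(\frac{x-\mu_j}{\sigma_j}\right)\varphi_j(x),\qquad0\le k\le R,
$$

where $\mathrm{He}_k$ is the monic Hermite polynomial for the standard Gaussian. We call $g\in L^2(\varphi)$ a *closed-state mask* of order $R$ if

$$
\int g\,\psi_{jk}\,dx=\begin{cases}\sigma_c&\text{for }(j,k)=(c,1),\\0&\text{otherwise.}\end{cases} \tag{8}
$$

The conditions with $k=0$ remove the gating. Those with $k\ge1$ suppress the response to fluctuations at all other levels.

A mask always exists. Substituting $g=\sum a_{jk}\psi_{jk}/\varphi$ turns (8) into a linear system with Gram matrix $\int\psi_{jk}\psi_{j'k'}/\varphi\,dx$. Its entries are finite because $\varphi_j/\varphi\le1/\pi_j$.

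The matrix is invertible because the $\psi_{jk}$ are linearly independent. Indeed, in a nontrivial combination, the Gaussian with the largest variance, and among those the largest mean, dominates as $x\to+\infty$. The resulting $g$ is the orthogonal projection of any mask onto the span of the $\psi_{jk}/\varphi$, so it is the mask of least variance.

Other masks can be simpler. For two levels $0$ and $a$ with common variance $\sigma^2$, the cubic

$$
g(x)=x-\frac{2(x^2-\sigma^2)}{a}+\frac{x^3-3\sigma^2x}{a^2}
$$

is a mask of order 1, because its mean at level $\mu$ is $\mu(1-\mu/a)^2$.

**Result 3.** *Let the gating be any stationary ergodic process on a grid, and let $g$ be a closed-state mask of order $R$.*

*(a) Suppose that $C_c(t)\sim A_ct^{2H_c-2}$, with $A_c>0$ and $H_c>1/2$, and that $(R+1)(1-H)>1-H_c$. Then, uniformly in the record length $N\ge n$,*

$$
E\big[F_N(n;g(I))-\pi_cF_N(n;I^c)\big]^2=o(n^{2H_c}). \tag{9}
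$$

*In particular, $f^2(n;g(I))\sim\pi_c^2\lambda(H_c)A_c\,n^{2H_c}$.*

*(b) If $C_c$ is absolutely summable and $(R+1)(1-H)>1/2$, then $f(n;g(I))=O(n^{1/2})$.*

*The same statements hold with the two states interchanged.*

*Proof.* Let $\chi_t=1_{\{M_t=0\}}$ and $\xi_t=I^c_t-\mu_c$. Conditions (8) say that

$$
g(I_t)=\chi_t\xi_t+\omega_t,
$$

where, given the gate, $\omega_t$ is a function of $I_t$ whose Hermite expansion contains only orders $\ge R+1$. By (2) and (3),

$$
|E\,\omega_0\omega_t|\le K(1+|t|)^{-(R+1)(2-2H)} . \tag{10}
$$

In case (b), this bound is summable. So is the autocovariance $E[\chi_0\chi_t]C_c(t)$ of $\chi\xi$. Equation (4) proves (b).

In case (a), (10) is $o(t^{2H_c-2})$. Sums of $n$ values of $\omega$ therefore have variance $o(n^{2H_c})$. Now write $\chi_t\xi_t=\pi_c\xi_t+(\chi_t-\pi_c)\xi_t$. The sum of $n$ values of the last term has variance

$$
\sum_{|t|<n}(n-|t|)\,C_\chi(t)\,C_c(t), \tag{11}
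$$

where $C_\chi$ is the autocovariance of $\chi$. Since $C_\chi$ is bounded, replacing $C_c(t)$ by $A_c|t|^{2H_c-2}$ for $t\neq0$ changes (11) by $o(n^{2H_c})$.

Ergodicity gives $|\sum_{s=1}^tC_\chi(s)|\le\epsilon t+K_\epsilon$ for every $\epsilon>0$. The weights $w_t=(n-t)t^{2H_c-2}$ decrease in $t$, so summation by parts yields

$$
\Big|\sum_{t=1}^{n-1}w_tC_\chi(t)\Big|\le\epsilon\sum_{t=1}^{n-1}w_t+K_\epsilon n .
$$

Hence (11) is $o(n^{2H_c})$. By (4), the stationary series $g(I)-\pi_c\xi$ has $f^2(n)=o(n^{2H_c})$. The triangle inequality for $F_N$ gives (9), and (5) gives the last assertion. Nothing in the proof distinguishes the two states. ∎

According to (9), the DFA curve of the masked record approaches, up to the factor $\pi_c$, the curve that would have been measured had the channel never opened. This holds even if the gating and the open state both have stronger memory than the closed state. Order $R=1$ suffices when $H<3/4$. It also suffices in (a) when the target state has the strongest memory, $H_c=H$.

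The price is the variance of $g$, which can be large for close levels or large $R$. Calibration matters too. By (4), an error of size $\epsilon$ in $g$, measured in $L^2(\varphi)$, changes $f(n)$ by at most $\epsilon n$.

### B. Autocorrelation function

For a stationary series with autocovariance $C(t)$, the autocorrelation function is $k(t)=C(t)/C(0)$. We write its power-law decay as $t^{-\gamma}$. As in [7], lags in a stitched series are counted in retained points.

The contribution of gating can be computed exactly when the dwell times are independent. Let the gate switch on the sampling grid, so that the conditional law of $I_t$ depends on the last $d+1$ gate values. Let the closed times $T$ and open times $U$ form a stationary alternating renewal process with

$$
P(T>t)\sim c_0t^{-\beta},\qquad1<\beta<2,\qquad EU^2<\infty .
$$

**Result 4.** *If $\Delta\neq0$, the stitched memoryless twin, closed or open, has autocovariance*

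$$
\tilde C(t)\sim A\,t^{1-\beta},\qquad A=\frac{c_0\,q^\beta\,\Delta^2}{(\beta-1)\,p\,(ET+EU)} . \tag{12}
$$

*If also $H<(3-\beta)/2$, the stitched record itself satisfies*

$$
f^2(n)\sim\lambda\!\left(\tfrac{3-\beta}{2}\right)A\,n^{3-\beta}. \tag{13}
$$

*Proof.* Cut the twin at the end of every closure longer than $d$. The resulting pieces are independent and identically distributed. Each piece consists of two parts:

* a *head* of $D$ samples, ending with the first $d$ samples of the final closure;
* a *plateau* of the remaining $T-d$ samples, which are independent and distributed as $I^c_0$.

The head contains a geometric number of openings and of closures no longer than $d$, so $ED^2<\infty$.

Let $L$ be the number of accepted points in a piece, and let $\vartheta=P(T>d)$. Wald's identity and the renewal-reward theorem give $EL=p(ET+EU)/\vartheta$. The plateau contributes a binomial number of points with parameters $T-d$ and $q$, while $P(D>t)=o(t^{-2})$. Binomial concentration then gives $P(L>t)\sim c_0q^\beta t^{-\beta}/\vartheta$.

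We discard pieces with $L=0$, which multiplies both quantities by the same constant. Thus

$$
\frac{P(L>t)}{EL}\sim\frac{c_0q^\beta\,t^{-\beta}}{p(ET+EU)} . \tag{14}
$$

Also $P(L=1)>0$, since every acceptance probability lies strictly between 0 and 1. The stitched twin is therefore an aperiodic regenerative sequence with cycle length $L$.

Put $w=y-m_\infty$ on heads and $w=0$ on plateaus. Condition on the gate, the acceptance pattern and the head values. The plateau values of $y-m_\infty$ are then independent and centred. Hence $Ew_0=-\Delta$, and $\tilde C(t)=Ew_0w_t-\Delta^2$ for $t\ge1$.

Number the points of one piece $0,\dots,L-1$ and, within this piece, define

$$
a_j=E[w_{L-j};L\ge j]\ \ (j\ge1),\qquad b_j=E[w_j;L>j]\ \ (j\ge0),\qquad e_t=E\sum_iw_iw_{i+t}.
$$

Let $u_t$ be the renewal sequence of $L$, with $u_0=1$. Two points lie either in the same piece or in different pieces, so

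$$
(EL)\,Ew_0w_t=e_t+(a*b*u)_t,\qquad\sum_j a_j=\sum_j b_j=-\Delta\,EL . \tag{15}
$$

The sum $W=\sum_i|w_i|$ over a piece satisfies $EW^2\le K\,ED^2$. By the Cauchy–Schwarz inequality and $\beta<2$,

$$
\sum_{j>t}(|a_j|+|b_j|)\le2E[W;L>t]=O(t^{-\beta/2})=o(t^{1-\beta}).
$$

The absolute tail of $a*b$ is therefore also $o(t^{1-\beta})$. Moreover, $|e_t|\le K\,E[D;D>t]=o(t^{-1})$.

We now use the renewal theorem with remainder, the scalar case of Theorem 1.1 in [21]. For aperiodic $L$ with $P(L>t)=O(t^{-\beta})$ and $1<\beta<2$, it states that

$$
u_t=\frac1{EL}+\frac1{(EL)^2}\sum_{k>t}P(L>k)+O(t^{2-2\beta}).
$$

Insert this in (15), and split the convolution $\sum_j(a*b)_ju_{t-j}$ at $j=t/2$. The terms with $j>t/2$ contribute $o(t^{1-\beta})$. Dominated convergence applies to the correction $u_{t-j}-1/EL$ in the others. We obtain

$$
\tilde C(t)=\frac{\Delta^2}{EL}\sum_{k>t}P(L>k)+o(t^{1-\beta}).
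$$

Together with (14), this proves (12). Equation (13) follows from (5) and Result 2. ∎

The exponents $\gamma=\beta-1$ and $\alpha=(3-\beta)/2$ satisfy $\gamma=2(1-\alpha)$. Agreement with this relation, which was examined in [7], therefore cannot identify the origin of the correlations.

For the BK channel, $\beta=1.24\pm0.06$ gives

$$
\gamma=0.24\pm0.06,\qquad\alpha=0.88\pm0.03 .
$$

The first value agrees with the closed-state exponent $0.21\pm0.05$ of [7]. The second is below the reported $0.98\pm0.02$. A larger exponent is allowed by Result 1, and the measured dwell times are correlated [5], but our results do not determine the origin of this excess. Every quantity in $A$ can be measured from the record, so (12) offers a further test with no adjustable parameter.

For the open series, $q$ is the probability of a false threshold crossing during a closure. It is normally small, and the factor $q^\beta$ can move the asymptotic regime beyond the observed lags. We therefore do not claim to explain the reported open-state value $0.71$.

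It remains to recover the true autocovariance when the gate switches in continuous time. The filter then produces a continuum of levels, and the finite system (8) is unavailable. We adapt an idea of Jin, Peng and Wang [22], who used the Laplace transform along a diagonal of the complex plane to estimate the null component of a Gaussian mixture with elevated means. On this diagonal a variance contributes only a phase, while a higher mean is damped. We apply the transform to sums of lagged samples of a dependent record.

Fix a lag $t\ge0$, observe $I_1,\dots,I_{N+t}$, and define for $r\ge1$

$$
\Phi(r)=\frac1N\sum_{s=1}^Ne^{-(1+i)r(I_s+I_{s+t})},\qquad\Lambda(r)=\arg\Phi(r)-\ln|\Phi(r)|,
$$

$$
\hat v(t)=\frac{\Lambda(2r)-\Lambda(r)}{3r^2},\qquad\hat C_c(t)=\frac{\hat v(t)}2-\frac{\hat v(0)}4 . \tag{16}
$$

The argument is followed continuously along $[r,2r]$. If $\Phi$ vanishes there, set $\hat v=0$.

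**Result 5.** *Let the gating be any stationary ergodic process in continuous time, with $P(M_0=M_t=0)>0$. If $r=r_N\to\infty$ and $r_N^2=o(\ln N)$, then $r_N^2[\hat C_c(t)-C_c(t)]\to0$ in probability. If $P(M_0=M_t=1)>0$, the same formula applied to $-I$ recovers $C_o(t)$.*

*Proof.* Given the gate, $I_s+I_{s+t}-2\mu_c$ is Gaussian with mean

$$
x_s=(\mu_o-\mu_c)(M_s+M_{s+t})\ge0
$$

and variance $v_s$, which is bounded by a constant $v^*$. Whenever $x_s=0$, this variance equals $v=2C_c(0)+2C_c(t)$. For $\Psi(u)=e^{2(1+i)u\mu_c}\Phi(u)$ we have exactly

$$
E[\Psi(u)\mid S]=\frac1N\sum_se^{-(1+i)ux_s+iu^2v_s}.
$$

Let $\pi_N$ be the fraction of indices with $x_s=0$, and put

$$
b=\frac1N\sum_{s:\,x_s>0}e^{-rx_s},\qquad\delta=\sup_{r\le u\le2r}\big|\Psi(u)-E[\Psi(u)\mid S]\big| .
$$

On $[r,2r]$ we can write $\Psi(u)=\pi_Ne^{iu^2v}[1+\varepsilon(u)]$, with $|\varepsilon(u)|\le(b+\delta)/\pi_N$.

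Suppose that $b+\delta\le\pi_N/2$. Then the principal logarithm of $1+\varepsilon$ is continuous and has modulus at most $2|\varepsilon|$. The unknown $\mu_c$ contributes equally to $\arg\Phi$ and $\ln|\Phi|$, so it cancels in $\Lambda$. The factor $\pi_N$ cancels in the difference in (16). Therefore

$$
|\hat v(t)-v|\le\frac{2(b+\delta)}{\pi_Nr^2}. \tag{17}
$$

To bound $\delta$, note that for $u\le2r$ each summand of $\Psi(u)$ and of $\Psi'(u)$ has conditional second moment at most $Ke^{9v^*r^2}$. Also $v_s\ge\operatorname{Var}(\eta_0+\eta_t)>0$, because the covariance of $\eta$ decays. By (2) and (3), the conditional variances of $\Psi(u)$ and $\Psi'(u)$ are at most $KN^{2H-2}e^{9v^*r^2}$.

We bound $\delta$ by the deviation at $u=r$ plus the integral of the deviation of the derivative. This gives, for every path of the gate,

$$
E[\delta\mid S]\le KN^{H-1}e^{5v^*r^2}.
$$

The right side tends to zero when $r^2=o(\ln N)$. Next, $Eb=E[e^{-rx_0};x_0>0]\to0$ by dominated convergence. Finally, $\pi_N\to P(M_0=M_t=0)>0$ by ergodicity.

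Applying (17) at lags $t$ and $0$ proves the claim. Changing the sign of $I$ interchanges the two states. ∎

For each $n$, the squared fluctuation function of $I^c$ is a known linear combination of $C_c(0),\dots,C_c(n-1)$ [11]. When closures have unbounded length, Result 5 thus recovers the closed-state DFA curve at every fixed window size. The guaranteed rate is only logarithmic in $N$. Its main significance is that the memory of a state remains identifiable in the presence of arbitrarily fast flickering.

## IV. Concluding remarks

Our aim was to decide when the current of a gating channel reveals memory within its states. The stitched series of [7] do not remove the gating. Heavy-tailed closures impose an upper DFA exponent of at least $(3-\beta)/2$ on both series. Under renewal gating, any weaker intrinsic memory changes neither the limiting exponent nor its amplitude. The masks (8) and the estimator (16) do remove the gating, and they also separate the memory of one state from that of the other.

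These results do not show that the BK channel lacks memory within its states. The analysis of two uninterrupted closures in [7], limited to windows below 20 ms, involves no stitching and is not affected by our argument. We have not reanalysed the recording, and our scaling statements are asymptotic.

The recovery results assume Gaussian fluctuations independent of the gate and a nonnegative filter of finite duration. The overshoot of a real Bessel filter is neglected. The recovered autocovariances include instrument noise, so attributing them to the protein still requires a control recording. Within these assumptions, the question raised in [7] can be answered for each state separately, without a model of the gating kinetics.
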